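\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
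\newcommand{\SA}{\mathrm{SA}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}

\title[Counting semi-arithmetic groups]{Counting semi-arithmetic Fuchsian groups of bounded stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belolipetsky, Cosac, D\'oria and Teixeira Paula proved that the semi-arithmetic Fuchsian groups of coarea at most $\mu$, arithmetic dimension at most $r$ and stretch at most $L$ form finitely many conjugacy classes. We show that the logarithm of their number is $\frac{\mu}{2\pi}\log\mu+O(r^2L^2\mu)$, with an absolute implied constant. For $r\ge2$ the main term is attained by pairwise non-commensurable groups, and the quadratic dependence on $rL$ is optimal. The upper bound holds for all cofinite Fuchsian groups with algebraic traces, with $rL$ replaced by a single invariant called total stretch.
\end{abstract}

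\maketitle

\section{Introduction}

Following Schmutz Schaller and Wolfart \cite{SW}, a cofinite Fuchsian group is called \emph{semi-arithmetic} if its traces are algebraic integers and its invariant trace field is totally real. This class contains the arithmetic groups, the triangle groups, the lattice Veech groups, and infinitely many surface groups of each genus $g\ge2$ \cite{CD}. Recent work on these groups deals with their length spectra \cite{BCDT2} and their modular embeddings \cite{Sto}.

The subject of this paper is their number. Borel \cite{Bor} proved that arithmetic Fuchsian groups of coarea at most $\mu$ form finitely many conjugacy classes, and Belolipetsky, Gelander, Lubotzky and Shalev \cite{BGLS} showed that there are $\mu^{(1/2\pi+o(1))\mu}$ such classes. For semi-arithmetic groups two further invariants are needed. The \emph{arithmetic dimension} is the number of unbounded Galois conjugates of the group, and the \emph{stretch} is the best Lipschitz constant of equivariant maps to these conjugates (see Section~\ref{sec:prelim}). Let $\SA(\mu,r,L)$ be the number of conjugacy classes of semi-arithmetic Fuchsian groups with coarea at most $\mu$, arithmetic dimension at most $r$ and stretch at most $L$. The main theorem of Belolipetsky, Cosac, D\'oria and Teixeira Paula \cite{BCDT} states that $\SA(\mu,r,L)$ is finite. It extends a result of Nugent and Voight \cite{NV} on triangle groups. Its proof uses compactness in moduli space and gives no estimate, and we know of no earlier estimate for $r\geq2$.

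Our main result determines the growth of this number. Recall that $\pi/21$ is the smallest coarea of a Fuchsian group.

\begin{thm}\label{thm1}
There is an absolute constant $C$ such that for all $\mu\ge\pi/21$, $r\ge1$ and $L\ge1$,
\[
-C\mu\ \le\ \log\SA(\mu,r,L)-\frac{\mu}{2\pi}\log\mu\ \le\ C(rL)^2\mu .
\]
\end{thm}

The upper bound needs neither integral traces nor a totally real field. In Section~\ref{sec:stretch} we attach to every cofinite Fuchsian group with algebraic traces its \emph{total stretch} $\Lambda(\Gamma)$, a sum of Lipschitz constants over all places of the invariant trace field. A semi-arithmetic group of arithmetic dimension $r$ and stretch $L$ has $\Lambda(\Gamma)\le rL$. So the upper bound in Theorem~\ref{thm1} is a special case of the following result.

\begin{thm}\label{thm2}
There is an absolute constant $C$ such that for all $\mu\ge\pi/21$ and $\Lambda\ge1$, the number of conjugacy classes of cofinite Fuchsian groups with algebraic traces, coarea at most $\mu$ and total stretch at most $\Lambda$ does not exceed
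\[
\exp\Big(\frac{\mu}{2\pi}\log\mu+C\Lambda\mu\log(2\Lambda)+C\Lambda^2\log^2(2+\mu)\Big).
\]
\end{thm}

Theorem~\ref{thm2} is proved in Section~\ref{sec:results}. The method of \cite{BGLS}, which counts maximal groups and then their subgroups, is not available, because maximal groups are now too numerous. Instead we map a graph filling the orbifold to a product of hyperbolic spaces and trees, and we describe its image approximately. This adapts the way Masters \cite{Mas} and Kahn and Markovi\'c \cite{KM} count surfaces in a fixed hyperbolic $3$-manifold. Here the target varies with the group, has unbounded dimension, and has thin parts. We control it with Breuillard's height gap theorem \cite{Bre}, which also underlies the arithmetic Margulis lemma of \cite{FHR} used in \cite{BCDT}. Section~\ref{sec:results} ends with a finiteness theorem whose only hypothesis besides coarea is one inequality on the length spectrum.

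In Section~\ref{sec:examples} we prove the lower bound in Theorem~\ref{thm1} and two further lower bounds. The first shows that the main term does not come only from arithmetic groups or from subgroups of a few lattices. The second shows that the exponent of $rL$ cannot be lowered.

\begin{thm}\label{thm3}
There are absolute constants $C,c,L_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] For all large $\mu$, the semi-arithmetic surface groups of arithmetic dimension $2$, stretch $1$ and coarea at most $\mu$ lie in at least $\mu^{\mu/2\pi}e^{-C\mu}$ commensurability classes, counted up to conjugacy.
\item[(b)] For all $r\ge4$ and $L\ge L_0$ we have $\log\SA(\pi/3,r,L)\ge c(rL)^2$.
\end{enumerate}
\end{thm}

Thus, for each fixed $\mu\ge\pi/3$, the order of $\log\SA(\mu,r,L)$ is exactly $(rL)^2$ in the range $r\ge4$, $L\ge L_0$. We do not determine this order when $r\in\{2,3\}$ or $L<L_0$. Nor do we claim that the error term is optimal when $\mu$ and $rL$ grow together.

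\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes absolute constants, and $X\lesssim Y$ means $X\le CY$. We always assume $\mu\ge\pi/21$. The translation length of an isometry $\gamma$ is written $\ell(\gamma)$.

Let $\Gamma<\PSL(2,\R)$ be a cofinite Fuchsian group and let $\Gamma^{(2)}$ be the subgroup generated by its squares. The \emph{invariant trace field} is $k=\Q(\tr\,\Gamma^{(2)})$. The $k$-span $A$ of the matrices of $\Gamma^{(2)}$ is the \emph{invariant quaternion algebra} \cite[Chapter~3]{MR}. Since $\Gamma$ normalises $A$, the Skolem--Noether theorem gives $\Gamma<A^\times/k^\times$.

Suppose that $\Gamma$ is semi-arithmetic. Each embedding $\sigma:k\to\R$ at which $A$ splits gives a representation $\gamma\mapsto\gamma^\sigma$ of $\Gamma^{(2)}$ in $\PSL(2,\R)$. The \emph{arithmetic dimension} is the number of these embeddings. The \emph{stretch} $\delta(\Gamma)$ is the infimum of the numbers $L$ such that each of these representations admits an equivariant $L$-Lipschitz map $\Hyp\to\Hyp$.

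Gu\'eritaud and Kassel \cite[Corollary~1.12]{GK} proved the following. If a representation $\rho$ of a cofinite Fuchsian group in $\PSL(2,\R)$ sends no parabolic element to a hyperbolic one, then the infimum of the Lipschitz constants of $\rho$-equivariant maps is at most $\max\{1,\sup\ell(\rho(\gamma))/\ell(\gamma)\}$, the supremum being over hyperbolic $\gamma$. It follows that
\begin{equation}\label{eq:GK}
\delta(\Gamma)=\sup\big\{\ell(\gamma^\sigma)/\ell(\gamma):\ \gamma\in\Gamma^{(2)}\text{ hyperbolic},\ A\text{ split at }\sigma\big\}.
\end{equation}
In particular stretch can be defined by the spectrum, as was asked in \cite[Section~3]{BCDT}.

We also need two geometric lemmas. Fix $\eps_0\in(0,1/4]$ so small that the following holds for every Fuchsian group. The elements moving a given point by at most $2\eps_0$ generate an elementary group (the Margulis lemma), and there is a \emph{thick} point, that is, one moved by at least $\eps_0$ by every nontrivial element \cite{Yam}.

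Let $\Gamma$ have coarea at most $\mu$. Let $\bar S$ be the closed surface obtained from $\Gamma\backslash\Hyp$ by filling in the cusps. We call its cusps and cone points \emph{marked points}. If $\bar S$ has genus $g$ and $m$ marked points, then by Gauss--Bonnet
\begin{equation}\label{eq:GB}
2g\le\frac{\mu}{2\pi}+2,\qquad m\lesssim\mu .
\end{equation}
Let $\ell_0$ be the least translation length of a hyperbolic element of $\Gamma$. Let $s$ be the number of $\Gamma$-orbits of axes of hyperbolic elements with translation length less than $\eps_0$.

Let $\cU\subset\Hyp$ be the set of points moved less than $\eps_0$ by a parabolic element or by an elliptic element of order at least $3$. It is a union of horoballs and discs with disjoint closures, and the boundary of each has bounded length modulo its stabiliser. The set $\Hyp_0=\Hyp\setminus\cU$ is connected.

\begin{lemma}\label{lem:pair}
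For every $z\in\Hyp_0$ there are two hyperbolic elements of $\Gamma^{(2)}$ with distinct axes which move $z$ by at most
\[
R:=C\big(\log(2+\mu)+\log^+(1/\ell_0)\big).
\]
If $z$ is thick, they can be chosen to move $z$ by at most $C\log(2+\mu)$.
\end{lemma}

\begin{proof}
By comparing areas, there is $\rho\lesssim\log(2+\mu)$ such that every point of $\Hyp$ is moved at most $\rho$ by some nontrivial element. Suppose that the elements moving $z$ by at most $\rho+2t$ generate an elementary group $E$. Let $z'$ be reached from $z$ by going a distance $t$ directly away from the fixed point, the cusp or the axis of $E$. Some $\gamma\ne1$ moves $z'$ by at most $\rho$, and then $\gamma\in E$. If $\gamma$ is a half-turn, then $2t\le\rho$. Otherwise the displacement formulas \cite[\S7.35]{Bea} give
\[
\sinh(\rho/2)\ge\tfrac12e^t\sinh\big(d(z,\gamma z)/2\big).
\]
Here $d(z,\gamma z)\ge\min\{\eps_0,\ell_0\}$, and $d(z,\gamma z)\ge\eps_0$ if $z$ is thick. This bounds $t$.

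So a set of elements whose displacements are bounded as in the statement generates a non-elementary group. One of them, or a commutator of two of them, is a hyperbolic element $a$ \cite[\S7.39]{Bea}. One of them, say $b$, does not preserve the axis of $a$. Take $a^2$ and $ba^2b^{-1}$.
\end{proof}

\begin{lemma}\label{lem:graph}
There is a connected graph $G\subset\bar S$ avoiding the marked points, of length $\lesssim\mu+s\log^+(1/\ell_0)$, whose faces are discs containing at most one marked point each.
\end{lemma}

\begin{proof}
Every point of $\Hyp_0$ is thick, or is within $\eps_0/2$ of the centre of a half-turn, or is moved less than $\eps_0$ by a hyperbolic element. The thick part of the quotient is covered by $\lesssim\mu$ unit balls. Each of the $s$ tubes of the third kind lies, modulo its stabiliser, within bounded distance of a segment of length $\lesssim\log(1/\ell_0)$. Hence there is a $\Gamma$-invariant set $P\subset\Hyp_0$ which is $1$-dense in $\Hyp_0$, contains all centres of half-turns lying in $\Hyp_0$, and has $\lesssim\mu+s\log^+(1/\ell_0)$ orbits.

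Let $G$ be the image of the union of $\partial\cU$ with the part of the Voronoi graph of $P$ that lies in $\Hyp_0$. A Voronoi cell is convex and its intersection with $\Hyp_0$ lies in a unit ball. So it contributes length at most $2\pi\sinh1$, and the length bound follows.

The components of $\cU$ give faces of the required type. Any other face is the image of a component $W$ of $V\setminus\overline{\cU}$, where $V$ is the open cell of some $p\in P$. The cell $V$ contains no disc of $\cU$, since the rotations about the centre of such a disc would preserve $V$ and hence fix $p$. As horoballs are unbounded, $W$ is simply connected. Its stabiliser fixes $p$, so it is trivial or generated by a half-turn. Thus all faces are discs with at most one marked point, and therefore $G$ is connected.
\end{proof}

\section{Total stretch of a Fuchsian group}\label{sec:stretch}

Let $K$ be a number field of degree $n$. For a place $v$, let $n_v$ be the local degree and let $|\cdot|_v$ extend a standard absolute value of $\Q$. The absolute logarithmic Weil height $h$ satisfies $2nh(\alpha)=\sum_vn_v\big|\log|\alpha|_v\big|$ for $\alpha\in K^\times$.

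Let $X_v$ be the set of Hermitian norms on $\C^2$ if $v$ is infinite, and of ultrametric norms on $K_v^2$ if $v$ is finite. We normalise the norms so that $\|\xi\|\|\xi'\|=|\xi\wedge\xi'|_v$ for orthogonal bases. Then $|\xi\wedge\xi'|_v\le\|\xi\|\|\xi'\|$ for all $\xi,\xi'$. With the metric
\[
d_v(x,y)=2\log\sup_{\xi\neq0}\|\xi\|_x/\|\xi\|_y,
\]
the space $X_v$ is hyperbolic $3$-space or the Bruhat--Tits tree. In the second case the edges have length $n_v^{-1}\log\mathrm Nv$, where $\mathrm Nv$ is the size of the residue field. The group $\PGL(2,K)$ acts by isometries, and the operator norm of $a\in\GL(2,K)$ is
\begin{equation}\label{eq:op}
\|a\|_x=|\det a|_v^{1/2}\,e^{d_v(x,ax)/2}.
\end{equation}

Let $o_v$ be the standard norm. Let $\cX$ be the set of points $(x_v)\in\prod X_v$ with $x_v=o_v$ for almost all $v$, with the metric $D=\sum_vn_vd_v$. Let $\cX_0\subset\cX$ consist of the points whose finite coordinates are vertices or midpoints of edges.

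Now let $\Gamma$ be a cofinite Fuchsian group with algebraic traces, so that $k$ is a number field. Let $K\supset k$ be a number field splitting $A$. Then $\Gamma<\PGL(2,K)$.

\begin{definition}
Let $\delta_v$ be the infimum of the Lipschitz constants of $\Gamma$-equivariant maps $\Hyp\to X_v$. The \emph{total stretch} of $\Gamma$ is
\[
\Lambda(\Gamma)=\frac1{[K:k]}\sum_vn_v\delta_v .
\]
\end{definition}

When $K$ is enlarged, $X_v$ becomes a closed convex invariant subset of the new space, and the nearest point projection onto it is equivariant and $1$-Lipschitz. Hence $\delta_v$ depends only on the place of $k$ below $v$, and $\Lambda(\Gamma)$ does not depend on $K$. Passing to a subgroup of finite index does not change $\delta_v$. Indeed, one can take the centre of mass of the translates of an equivariant map, as in \cite[Section~3]{BCDT}, and this does not increase the Lipschitz constant in a CAT(0) space.

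If $\Gamma$ is bounded at $v$, then it has a fixed point and $\delta_v=0$. For almost all $v$ it fixes $o_v$. A semi-arithmetic group of arithmetic dimension $r$ is bounded at all but $r$ places of $k$, all of them real. Therefore
\begin{equation}\label{eq:rL}
\Lambda(\Gamma)\le r\,\delta(\Gamma).
\end{equation}

The rest of this section concerns the action of $\PGL(2,K)$ on $\cX$. All constants are independent of $K$. Put
\[
\Sigma(x,t)=\{a\in\PGL(2,K):D(x,ax)\le t\}.
\]
The first lemma is a form of the arithmetic Margulis lemma of \cite{FHR}, and has the same proof.

\begin{lemma}\label{lem:margulis}
There is an absolute constant $\eps\in(0,1/100)$ such that for every $x\in\cX$, any two elements of $\Sigma(x,\eps n)$ generate a virtually solvable group.
\end{lemma}

\begin{proof}
For a finite set $E\subset\GL(3,K)$ put
\[
\hat h(E)=\lim_{j\to\infty}\frac1{jn}\sum_vn_v\log^+\max_{u\in E^j}\|u\|_v .
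\]
Breuillard's theorem \cite[Theorem~1.2]{Bre} states that $\hat h(E)$ exceeds a positive absolute constant if $E$ generates a non-amenable group acting strongly irreducibly. This applies to $E=\{\mathrm{Ad}\,a,\mathrm{Ad}\,b\}$ whenever $\langle a,b\rangle$ is not virtually solvable. By \eqref{eq:op}, the norm of $\mathrm{Ad}\,u$ at $v$ is at most $e^{d_v(o_v,uo_v)}$, up to a bounded factor at the infinite places. The triangle inequality now gives $n\hat h(E)\le D(x,ax)+D(x,bx)$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $x\in\cX_0$ and $t\ge0$. The points $y\in\cX_0$ with $D(x,y)\le t$ have at most $e^{8t}2^n$ different tuples of finite coordinates. For each $\eta>0$, these points are covered by $e^{C_\eta(t+n)}$ balls of radius $\eta n$ centred in $\cX_0$, where $C_\eta$ depends only on $\eta$.
\end{lemma}

\begin{proof}
At a finite place there are at most $(\mathrm Nv)^{2j}$ vertices or midpoints $y_v$ with $n_vd_v(x_v,y_v)=\frac j2\log\mathrm Nv$. So the sum of $\exp(-8\sum_{v\nmid\infty}n_vd_v(x_v,y_v))$ over all tuples is at most $\zeta_K(2)\le2^n$. This proves the first claim. The integers $j_v=\lceil d_v(x_v,y_v)\rceil$ for $v\mid\infty$ have sum at most $t+n$, so there are at most $2^{t+2n}$ choices for them. A ball of radius $j$ in hyperbolic $3$-space is covered by $O_\eta(e^{2j})$ balls of radius $\eta$. The second claim follows.
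\end{proof}

To measure depth in the cusps, define for $x\in\cX$ and $\xi\in K^2\setminus\{0\}$
\[
B_x(\xi)=-2\sum_vn_v\log\|\xi\|_{x_v},\qquad \psi(x)=\max\{0,\sup_\xi B_x(\xi)\}.
\]
The function $B_x(\xi)$ is $1$-Lipschitz in $x$. By the product formula it depends only on the class of $\xi$ in $\PP^1(K)$, it satisfies $B_{ax}(a\xi)=B_x(\xi)$, and
\begin{equation}\label{eq:two}
B_x(\xi)+B_x(\xi')\le0\quad\text{for distinct }\xi,\xi'\in\PP^1(K).
\end{equation}
So $\psi$ is finite, invariant and $1$-Lipschitz. A nonzero nilpotent matrix $N\in\mathrm M(2,K)$ has the form $\xi'\mapsto\lambda(\xi\wedge\xi')\xi$ with $\lambda\in K^\times$. Its norm at $v$ is $|\lambda|_v\|\xi\|^2$, whence
\begin{equation}\label{eq:nilp}
\sum_vn_v\log\|N\|_{x_v}=-B_x(\xi)\ge-\psi(x).
\end{equation}

\begin{lemma}\label{lem:count}
For $x\in\cX_0$ and $t\ge0$ we have $\log|\Sigma(x,t)|\lesssim t+n+\psi(x)$.
\end{lemma}

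\begin{proof}
Let $v$ be infinite and let $\eta_v\le1/10$. By comparing Haar measures, the set $\{a\in\PGL(2,\C):d_v(x_v,ax_v)\le j\}$ can be split into $\lesssim e^{2j}\eta_v^{-6}$ pieces with the following property. If $a$ and $b$ lie in one piece, then $a^{-1}b$ is represented by a matrix $1+N_v\in\SL(2,\C)$ with $\|N_v\|_{x_v}\le\eta_v$. Take $\eta_v=e^{-\psi(x)}/10$ at one infinite place and $\eta_v=1/10$ at the others.

Classify the elements $a\in\Sigma(x,t)$ by the finite coordinates of $ax$, by the integers $\lceil d_v(x_v,ax_v)\rceil$ for $v\mid\infty$, and by their pieces. As in Lemma~\ref{lem:cover}, there are at most $e^{C(t+n+\psi(x))}$ classes. Suppose that $a\ne b$ lie in one class, and put $u=a^{-1}b$. Since $u$ fixes $x_v$ for all finite $v$, the number $\tr(u)^2/\det u-4$ is an algebraic integer. All its conjugates have modulus less than $1$, so it vanishes. Thus $u$ is represented by $1+N$ with $N\neq0$ nilpotent. We have $\|N\|_{x_v}\le\eta_v$ at infinite places and $\|N\|_{x_v}\le1$ at finite places. This contradicts \eqref{eq:nilp}.
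\end{proof}

Taking $x=o$, where $\psi(o)=0$, and considering the matrices $\mathrm{diag}(\beta,1)$, we recover the known bound
\begin{equation}\label{eq:northcott}
\#\{\beta\in K:nh(\beta)\le t\}\le e^{C(t+n)}.
\end{equation}

The term $n$ in Lemma~\ref{lem:count} is too large for our purpose. The next lemma removes it, except on a set with simple topology.

\begin{lemma}\label{lem:thin}
There is a $\PGL(2,K)$-invariant $2$-Lipschitz function $\phi:\cX\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] The stabiliser in $\PGL(2,K)$ of each path component of $\{\psi>0\}$, and of each path component of $\{\phi>0\}$, is solvable.
\item[(ii)] For $x\in\cX_0$ we have $\log|\Sigma(x,\eps n/4)|\lesssim1+\psi(x)+\phi(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\iota(x)=\inf\{D(x,ax):a\in\PGL(2,K),\ a^{60}\ne1\}$ and
\[
\phi(x)=\max\big\{0,\min\{\eps n-\iota(x),\,n-\psi(x)\}\big\}.
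\]

(i) If $\psi(x)>0$, then by \eqref{eq:two} exactly one $\xi\in\PP^1(K)$ has $B_x(\xi)>0$. This point is locally constant in $x$, so it is fixed by the stabiliser of the component.

Now let $\phi(x)>0$. We claim that $\Sigma(x,4\eps n)$ contains no nontrivial unipotent element $u=1+N$. Write $d_v=d_v(x_v,ux_v)$. Then $\|N\|_{x_v}=2\sinh(d_v/2)\le d_ve^{d_v/2}$ at infinite places, and $\|N\|_{x_v}\le e^{d_v/2}$ at finite places. By \eqref{eq:nilp} and concavity of the logarithm, such a $u$ would give
\[
-\psi(x)\le2\eps n+n\log(4\eps)<-n,
\]
which is false. This proves the claim.

Let $a$ and $b$ move $x$ by less than $\eps n$, with $a^{60}\ne1\ne b^{60}$. By the claim, each has two fixed points in $\PP^1(\C)$. The group $\langle a,b\rangle$ is virtually solvable by Lemma~\ref{lem:margulis}, and it is not $A_4$, $S_4$ or $A_5$. So it preserves a pair of points or fixes a point. In the first case $a$ and $b$ fix both points of the pair, as they are not involutions. In the second case their commutator is unipotent, hence trivial by the claim. In both cases $a$ and $b$ have the same fixed points. This pair of points is locally constant in $x$, so it is preserved by the stabiliser of the component.

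(ii) If $\iota(x)\le\eps n/2$, then $\psi(x)\ge n/2$ or $\phi(x)\ge\eps n/2$, and we apply Lemma~\ref{lem:count}. Suppose that $\iota(x)>\eps n/2$, and lift the elements of $\Sigma(x,\eps n/4)$ to $\SL(2,\C)$. For each such lift $a$, the polynomial
\[
b\mapsto\prod_{j=1}^{59}\big(\tr(a^{-1}b)-2\cos(\pi j/60)\big)
\]
vanishes at all the other lifts but not at $a$. These polynomials in four variables are therefore linearly independent, so there are at most $\binom{63}{4}$ of them.
\end{proof}

\section{Main results}\label{sec:results}

Let $\Gamma$ be a cofinite Fuchsian group with algebraic traces, coarea at most $\mu$ and total stretch at most $\Lambda$, where $\Lambda\geq1$. We keep the notation of Section~\ref{sec:prelim}. Choose $\gamma_0\in\Gamma$ with $\ell(\gamma_0)=\ell_0$, and put
\[
\alpha=e^{\ell_0},\qquad K=k(\alpha)\subset\R,\qquad n=[K:\Q],\qquad q=[K:\Q(\alpha)].
\]
The element $\gamma_0^2\in A$ has eigenvalues $\alpha^{\pm1}$, so $[K:k]\le2$ and $K$ splits $A$. After conjugation in $\PGL(2,\R)$ we may assume that $\Gamma<\PGL(2,K)$. There is then an equivariant $3\Lambda$-Lipschitz map $F:\Hyp\to\cX$. By \eqref{eq:op}, an element with eigenvalue ratio $\beta$ moves every point of $X_v$ by at least $\big|\log|\beta|_v\big|$. So every hyperbolic $\gamma\in\Gamma$ satisfies
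\begin{equation}\label{eq:height}
2nh(e^{\ell(\gamma)})\le3\Lambda\,\ell(\gamma).
\end{equation}

We start with bounds on the degree and on the short geodesics. The first of them refines the degree bound in \cite[Section~4]{BCDT}. Recall the number $R$ from Lemma~\ref{lem:pair}.

\begin{proposition}\label{prop:bounds}
The following inequalities hold:
\begin{enumerate}
\item[(i)] $n\lesssim\Lambda\log(2+\mu)$ and $\ell_0\lesssim\log(2+\mu)$;
\item[(ii)] $s\log^+(1/\ell_0)\lesssim\mu\log(2\Lambda)$;
\item[(iii)] $qR\lesssim\Lambda\log(2+\mu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Apply Lemma~\ref{lem:pair} at a thick point $z$, and Lemma~\ref{lem:margulis} at $F(z)$.

(ii) Put $\rho=\max\{2\eps_0,\eps n/(3\Lambda)\}$. For each primitive hyperbolic $\gamma$ with $\ell(\gamma)<\eps_0$, consider the tube $\{z:d(z,\gamma z)<\rho\}$. Tubes with distinct axes are disjoint, by the Margulis lemma or by Lemma~\ref{lem:margulis}. The radius $w$ of a tube satisfies $\cosh w=\sinh(\rho/2)/\sinh(\ell(\gamma)/2)\ge2$. Modulo its stabiliser the tube has area at least $\ell(\gamma)\sinh w\gtrsim\rho$. Hence $s(1+n/\Lambda)\lesssim\mu$.

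Dobrowolski's theorem \cite{Dob} implies the much weaker inequality $nh(\alpha)\gtrsim1/n$. With \eqref{eq:height} this gives $1/\ell_0\lesssim\Lambda n$. So $\log^+(1/\ell_0)\lesssim\log(2\Lambda)+n/\Lambda$, and (ii) follows.

(iii) Each of the $q$ embeddings $K\to\C$ that fix $\alpha$ contributes $\ell_0$ to $2nh(\alpha)$. So $q\le3\Lambda$ by \eqref{eq:height}. If $\ell_0<1/4$, then $|\alpha-1|\le\sqrt{\ell_0}$, and the same embeddings give
\[
\tfrac q2\log(1/\ell_0)\le nh(\alpha-1)\le nh(\alpha)+n\log2\lesssim\Lambda\log(2+\mu).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:fields}
For given $\mu$ and $\Lambda$, there are at most $\exp(C\Lambda^2\log^2(2+\mu))$ possibilities for the field $K\subset\R$.
\end{proposition}

\begin{proof}
Let $\Gamma_2$ be the preimage of $\Gamma^{(2)}$ in $\SL(2,\R)$. Let $k_1$ be the field generated by the traces of the elements of $\Gamma_2$ with translation length at most $6R$. We first show that $k_1=k$.

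For $z\in\Hyp_0$ take $a,b\in\Gamma_2$ as in Lemma~\ref{lem:pair}. The matrices $1,a,b,ab$ form a basis of $\mathrm M(2,\R)$. Let $\cB_z$ be their $k_1$-span. If $\gamma\in\Gamma_2$ moves $z$ by at most $4R$, then its products with the four basis elements have traces in $k_1$. This applies to the basis elements themselves, and the trace form is nondegenerate, so $\gamma\in\cB_z$. Hence $\cB_z$ is a quaternion algebra over $k_1$. Moreover, for each $t\in[2R,4R]$ it is spanned by the elements of $\Gamma_2$ that move $z$ by at most $t$.

It follows that $\cB_z$ is locally constant in $z$. As $\Hyp_0$ is connected, $\cB_z$ is a single algebra $\cB$, and $\Gamma$ normalises it. By the Skolem--Noether theorem each $\gamma\in\Gamma$ is represented by a real multiple of some $\beta\in\cB$. Then $\gamma^2=\beta^2/\det\beta\in\cB$, so $k_1=k$.

By \eqref{eq:height} and Proposition~\ref{prop:bounds}(i), the degree of $\alpha$ and the logarithm of its Mahler measure are $\lesssim\Lambda\log(2+\mu)$. Counting minimal polynomials, we get at most $\exp(C\Lambda^2\log^2(2+\mu))$ choices for $\alpha$. Fix $\alpha$, which determines $R$.

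By the first part and \eqref{eq:height}, the field $K$ is generated over $\Q(\alpha)$ by numbers $\beta$ with $nh(\beta)\lesssim\Lambda R$. So there is a tower $\Q(\alpha)=K_0\subset\dots\subset K_j=K$ in which $K_i=K_{i-1}(\beta_i)$ for such a number $\beta_i$, of degree $q_i\ge2$ over $K_{i-1}$. Each coefficient of the minimal polynomial of $\beta_i$ over $K_{i-1}$ has height at most $q_i(h(\beta_i)+\log2)$. Its height multiplied by $[K_{i-1}:\Q]$ is therefore $\lesssim\Lambda R$. By \eqref{eq:northcott} there are at most $e^{Cq_i\Lambda R}$ choices for $\beta_i$. Finally $\sum q_i\le q$. By Proposition~\ref{prop:bounds}(iii), the number of towers, including the choice of the degrees $q_i$, is at most $\exp(C\Lambda^2\log(2+\mu))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $T=\Lambda\mu\log(2\Lambda)$, so that $n,g,m\lesssim T$. By \eqref{eq:GB} there are $\lesssim\mu^2$ pairs $(g,m)$, and $(2g)^{2g}\le\mu^{\mu/2\pi}e^{C\mu}$. In view of Proposition~\ref{prop:fields}, it is enough to fix $K$, $g$ and $m$ and to show that the corresponding groups lie in at most $(2g)^{2g}e^{CT}$ conjugacy classes.

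\smallskip
\emph{Step 1: generators.} Let $G$ be the graph of Lemma~\ref{lem:graph} and let $\tilde G$ be its preimage in $\Hyp$. By Proposition~\ref{prop:bounds}(ii), the length of $G$ is $\lesssim\mu\log(2\Lambda)$. Choose a spanning tree $\cT$ of $G$, and a spanning tree of the dual graph that crosses no edge of $\cT$. Exactly $2g$ edges of $G$ are used by neither tree. We call them \emph{handles}. The union of $\cT$ and the handles has the same first homology as $\bar S$.

Form an abstract graph $G'$ from this union by attaching, for each of the $m$ marked faces, a \emph{loop} that runs once round the boundary of the face. We call the handles and loops the \emph{extra edges}. Fix a lift $\tilde\cT\subset\tilde G$ of $\cT$. The $j$-th extra edge lifts to a path that starts in $\tilde\cT$ and ends at a point $\gamma_jp_j$, with $\gamma_j\in\Gamma$ and $p_j$ a vertex of $\tilde\cT$.

The $2g+m$ elements $\gamma_j$ generate $\Gamma$. Indeed, $\Gamma$ is generated by the elements attached in this way to all edges of $G$ outside $\cT$. Those attached to edges crossed by the dual tree are eliminated one at a time, starting from its leaves, by the relations given by the faces. The $m$ loops give generators of pairwise non-conjugate maximal elliptic or parabolic subgroups.

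Fix a vertex $p_0$ of $\tilde\cT$. The axis of $\gamma_0$ meets $\tilde G$. So after replacing $\gamma_0$ by a conjugate we have $d(p_0,\gamma_0p_0)\lesssim\mu\log(2\Lambda)$.

\smallskip
\emph{Step 2: rounding.} For $\theta\in(0,1)$ define an equivariant map $\pi_\theta:\cX\to\cX_0$ as follows. In each tree, a point on the segment from a vertex to an adjacent midpoint goes to the vertex if it lies in the first fraction $\theta$ of the segment, and to the midpoint otherwise. The infinite coordinates are unchanged. Then
\[
\int_0^1D(\pi_\theta x,\pi_\theta y)\,d\theta\le D(x,y).
\]
Hence, for a suitable $\theta$, the map $f=\pi_\theta\circ F$ has the following property. The sum of $D(f(p),f(p'))$ over the edges $pp'$ of $\tilde G$ modulo $\Gamma$ and over the pair $(p_0,\gamma_0p_0)$ is $\lesssim T$. We use $f$ on the vertices of $\tilde G$ and extend it equivariantly to the edges by geodesics. The total length of $G'$ under $f$ is $\lesssim T$. So $\gamma_0$ and all the $\gamma_j$ move the point $x=f(p_0)$ by at most $CT$.

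\smallskip
\emph{Step 3: after conjugation in $\PGL(2,K)$ we have $D(o,x)\lesssim T$.} Every $\xi\in\PP^1(K)$ is moved by some generator $\gamma_j$. By \eqref{eq:two},
\[
0\ge B_x(\xi)+B_x(\gamma_j\xi)\ge2B_x(\xi)-CT,
\]
so $\psi(x)\lesssim T$.

The fixed points of $\gamma_0$ lie in $\PP^1(K)$. Since $\Gamma$ is discrete and non-elementary, some generator sends the attracting one to a third point. Conjugate so that these three points are represented by $e_1$, $e_2$ and $e_3=e_1+e_2$, and $\gamma_0=\mathrm{diag}(\alpha,1)$. The projection $(\gamma_0-1)/(\alpha-1)$ has norm $\|e_1\|\|e_2\|$ at every place. Also $\|\gamma_0\|_{x_v}\le e^{d_v(x_v,\gamma_0x_v)}$ by \eqref{eq:op}. The product formula gives
\[
-B_x(e_1)-B_x(e_2)=2\sum_vn_v\log\|\gamma_0-1\|_{x_v}\le2D(x,\gamma_0x)+2n\log2\lesssim T.
\]
Since $\psi(x)\lesssim T$, we get $-B_x(e_i)\lesssim T$ for $i=1,2$, and then also for $i=3$.

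At every place $\|e_i\|\|e_{i'}\|\ge1$ for $i\ne i'$, and so $\max_i\|e_i\|\le\|e_1\|\|e_2\|\|e_3\|$. Moreover $d_v(o_v,x_v)\le2\log\max_i\|e_i\|$, with an additional $\log2$ at infinite places. Hence
\[
D(o,x)\le-\sum_{i=1}^3B_x(e_i)+n\log2\lesssim T.
\]

\smallskip
\emph{Step 4: the generators avoid the thin parts on average.} We claim that
\begin{equation}\label{eq:average}
\sum_j\big(\psi(f(p_j))+\phi(f(p_j))\big)\lesssim T.
\end{equation}
Let $\varphi$ be $\psi\circ f$ or $\phi\circ f$. By invariance it defines a function on $G'$, of total variation $\lesssim T$. So the number $\nu(t)$ of points of $G'$ with $\varphi=t$ satisfies $\int_0^\infty\nu(t)\,dt\lesssim T$.

Fix $t>0$ such that $\nu(t)$ is finite and no vertex has $\varphi=t$. By Lemma~\ref{lem:thin}(i), the fundamental group of each component $Y$ of $\{\varphi>t\}\subset G'$ maps to an elementary subgroup of $\Gamma$. In particular $Y\ne G'$. An elementary group has image of rank at most one in $H_1(\bar S)$. It contains at most two conjugacy classes of maximal elliptic or parabolic subgroups of $\Gamma$. So if $Y\cap\cT$ has $c$ components, then $Y$ contains at most $c$ whole handles and at most two whole loops. This makes at most $3c$ whole extra edges.

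The set $\{\varphi>t\}\cap\cT$ has at most $2\nu(t)$ components. Hence at most $6\nu(t)$ extra edges lie in $\{\varphi>t\}$. At most $\nu(t)$ other extra edges meet this set. Thus $\varphi(p_j)>t$ for at most $7\nu(t)$ indices $j$. Integrating over $t$ gives \eqref{eq:average}.

\smallskip
\emph{Step 5: encoding.} Walk round $\tilde\cT$ starting from $p_0$, and on the way make one excursion along each lifted extra edge and back. The images under $f$ of the successive vertices form a sequence $x_0=x,x_1,x_2,\dots$ in $\cX_0$ with $\sum D(x_{i-1},x_i)\lesssim T$.

Put $\eta=\eps/16$. For each $y\in\cX_0$ and each integer $t\ge1$, fix once and for all a cover of the ball of radius $t$ about $y$ in $\cX_0$ by balls of radius $\eta n/2$, as in Lemma~\ref{lem:cover}. Let $i_1=0$, and let $i_{l+1}$ be the first index $i>i_l$ with $D(x_i,x_{i_l})>\eta n/2$. The number $M$ of these indices satisfies $Mn\lesssim T$.

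Put $y_0=o$. Inductively let $t_l=\lfloor D(y_{l-1},x_{i_l})\rfloor+1$. Let $y_l$ be a centre of the cover attached to $(y_{l-1},t_l)$ that is within $\eta n/2$ of $x_{i_l}$. By Step~3 we have $\sum(t_l+n)\lesssim T$. So there are at most $e^{CT}$ possible sequences $(t_l)$, and at most $e^{CT}$ possible sequences $(y_l)$. Give the index $i$ the \emph{label} $l$ if $i_l\le i<i_{l+1}$, where $i_{M+1}=\infty$. Then $D(x_i,y_l)\le\eta n$.

For each generator $\gamma_j$ record the labels $(l_j,l_j')$ of a visit to $p_j$ and of a visit to $\gamma_jp_j$. For a loop we use the start and the turning point of its excursion. The loops, taken in the order of the walk, then give a non-decreasing sequence of $2m$ labels. There are at most $2^{M+2m}\le e^{CT}$ such sequences. The handles give an unordered family of $2g$ pairs of labels. For $g\geq1$ the number of such families is at most
\[
\frac{(M^2+2g)^{2g}}{(2g)!}\le(2g)^{2g}\Big(\frac{CT}{2g}\Big)^{4g}\le(2g)^{2g}e^{2CT}.
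\]
Altogether there are at most $(2g)^{2g}e^{CT}$ possible records.

The record alone determines the sets
\[
E_j=\{a\in\PGL(2,K):D(ay_{l_j},y_{l_j'})\le2\eta n\},
\]
and $\gamma_j\in E_j$. By the triangle inequality, $\gamma_j^{-1}E_j\subset\Sigma(f(p_j),\eps n/4)$. Lemma~\ref{lem:thin}(ii) and \eqref{eq:average} now give $\prod_j|E_j|\le e^{CT}$ for every record that comes from a group. So each record comes from at most $e^{CT}$ subgroups of $\PGL(2,K)$. Each such subgroup accounts for at most two conjugacy classes in $\PSL(2,\R)$. This completes the proof.
\end{proof}

By \eqref{eq:rL}, the upper bound in Theorem~\ref{thm1} follows on taking $\Lambda=rL$. The next corollary shows that for finiteness the bounds on arithmetic dimension and stretch can be replaced by a single spectral inequality.

\begin{corollary}
For any $\mu$ and $\Lambda\geq1$, there are only finitely many conjugacy classes of semi-arithmetic groups $\Gamma$ of coarea at most $\mu$ such that
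\[
\sum_\sigma\ell(\gamma^\sigma)\le\Lambda\,\ell(\gamma)\quad\text{for all }\gamma\in\Gamma^{(2)},
\]
where $\sigma$ runs over the embeddings of $k$ at which $A$ splits.
\end{corollary}

\begin{proof}
By \eqref{eq:GK} the stretch is at most $\Lambda$. Take $a,b$ as in Lemma~\ref{lem:pair} at a thick point. By \cite[Corollary~1.7]{Bre}, some word $\gamma$ of absolutely bounded length in $a$ and $b$ has an eigenvalue of height $\gtrsim1$. Since the traces are integral, $\sum_\sigma\ell(\gamma^\sigma)=2[k:\Q]h(e^{\ell(\gamma)})$. Hence $[k:\Q]\lesssim\Lambda\log(2+\mu)$. This bounds the arithmetic dimension, and Theorem~\ref{thm1} applies.
\end{proof}

\section{Large families of semi-arithmetic groups}\label{sec:examples}

\subsection{Growth in the coarea}
We use finite covers, twisted along one geodesic. Similar constructions, with bending in place of twisting, appear in \cite{Mas,KM}.

Let $S_0=\Gamma_0\backslash\Hyp$ be a closed surface of genus $g$, and let $c\in\Gamma_0$ represent a non-separating simple closed geodesic. The constants in $O(\cdot)$ may depend on these data, which will be chosen once and for all. For $m\ge3$, let $\cF_m$ be the set of subgroups of index $m$ in $\Gamma_0$ that contain $c$.

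\begin{lemma}\label{lem:covers}
We have $|\cF_m|\ge(m!)^{2g-2}/(2m)$.
\end{lemma}

\begin{proof}
We may take $c$ to be one of the standard generators of $\Gamma_0$. By the Frobenius formula, the number of homomorphisms from $\Gamma_0$ to a finite group $E$ that send $c$ to a given element $x$ is
\[
|E|^{2g-2}\sum_\chi\frac{|\chi(x)|^2}{\chi(1)^{2g-2}},
\]
the sum being over the irreducible characters of $E$. Let $x$ be an $(m-1)$-cycle in the symmetric group on $m$ letters. The trivial character shows that there are at least $(m!)^{2g-2}$ homomorphisms. The intransitive ones take values in the symmetric group on $m-1$ letters, where $\sum_\chi|\chi(x)|^2=m-1$. So they number at most $((m-1)!)^{2g-2}(m-1)\le\frac12(m!)^{2g-2}$. For a transitive one, the stabiliser of the fixed letter of $x$ lies in $\cF_m$. Each subgroup arises at most $m-1$ times.
\end{proof}

For $m=\lfloor\mu/(4\pi(g-1))\rfloor$ the groups in $\cF_m$ have coarea at most $\mu$, and
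\begin{equation}\label{eq:Fm}
\log|\cF_m|\ge\frac\mu{2\pi}\log\mu-O(\mu).
\end{equation}

Fix a point $p$ on the axis of $c$, and let $\Gamma_1\in\cF_m$. The $\Gamma_1$-translates of this axis cut $\Hyp$ into convex pieces. Let $P$ be the closed piece on the left of the axis, and let $H$ be its stabiliser in $\Gamma_1$. The surface $H\backslash P$ is $\Gamma_1\backslash\Hyp$ cut along a non-separating geodesic, and it has diameter $O(m)$. Choose $t\in\Gamma_1$ such that $tP$ is the piece on the right of the axis and $d(p,tp)=O(m)$. Then $\Gamma_1=\langle H,t\rangle$, and $c$ and $t^{-1}ct$ are elements of $H$ with distinct axes. As $\Gamma_1$ varies, there are $e^{O(m)}$ possibilities for $t\in\Gamma_0$.

\begin{lemma}\label{lem:conj}
Fix such an element $t$. If $\Delta$ is a cocompact Fuchsian group whose quotient has diameter $O(m)$, then at most $e^{O(m)}$ conjugates of $\Delta$ contain both $c$ and $t^{-1}ct$.
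\end{lemma}

\begin{proof}
Let $z$ be a thick point for $\Delta$, and let $a^{-1}\Delta a$ be such a conjugate. We may choose $a$ with $d(ap,z)=O(m)$. Then $aca^{-1}$ and $at^{-1}cta^{-1}$ are elements of $\Delta$ that move $z$ by $O(m)$. There are $e^{O(m)}$ such pairs, and the pair determines $a$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm1}]
Take $\Gamma_0$ arithmetic. All groups in $\cF_m$ have arithmetic dimension $1$ and stretch $1$. By Lemma~\ref{lem:conj}, each conjugacy class contains at most $e^{O(m)}$ of them. So \eqref{eq:Fm} gives the bound for large $\mu$. For bounded $\mu$ the arithmetic triangle group $(2,3,7)$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(a)]
Let $\Gamma_*$ be the triangle group $(2,3,13)$. It equals $\Gamma_*^{(2)}$, so it lies in the projective norm one group of an order $\cO$ of its quaternion algebra. Its trace field $k=\Q(\cos(2\pi/13))$ has degree $6$. The algebra splits at the real places where $4\cos^2(\pi/13)-3$ is positive \cite{Tak}. These are the identity and one other place $\sigma$. In particular $\Gamma_*$ is not arithmetic.

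By \cite{CW} (see also \cite[Section~2]{BCDT}), there is a holomorphic or antiholomorphic map $f:\Hyp\to\Hyp$ that is equivariant for $\gamma\mapsto\gamma^\sigma$. It is not an isometry. By the Schwarz--Pick lemma and cocompactness, it is $\kappa$-Lipschitz for some $\kappa<1$.

Choose $c$ in a torsion-free subgroup of finite index in $\Gamma_*$ such that $c^\sigma$ is hyperbolic. The quadratic extension $k(c)/k$ is split at exactly two real places. By Dirichlet's theorem, the units of norm one in $\cO\cap k(c)$ form a group of rank $2$. Choose such a unit $\zeta$ with $\langle c,\zeta\rangle\cong\Z^2$. It is a translation along the axis of $c$, and $\langle c,\zeta\rangle$ is not discrete. The number
\[
J=\sup\{d(f(z),\zeta^\sigma f(\zeta^{-1}z)):z\text{ on the axis of }c\}
\]
is finite, because this distance is invariant under $c$. Choose $w$ with $\kappa+J/(2w)<1$.

By Scott's theorem \cite{Sco}, every compact subset of $\langle c\rangle\backslash\Hyp$ embeds in a finite cover of the surface containing $c$. So there is a surface group $\Gamma_0$ of finite index in $\Gamma_*$ in which $c$ represents a simple closed geodesic with an embedded collar of radius $w$. After passing to a double cover we may assume that this geodesic is non-separating.

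For $\Gamma_1\in\cF_m$ put $\Gamma_1'=\langle H,\zeta t\rangle$. This is the surface group obtained by regluing the two boundary curves of $H\backslash P$ with a twist. It has the same coarea as $\Gamma_1$. It lies in the projective norm one group of $\cO$, so it is semi-arithmetic.

The translates $\gamma P$, for $\gamma\in\Gamma_1'$, tile $\Hyp$. Define an equivariant map by the formula $\gamma^\sigma f\gamma^{-1}$ on the interior of $\gamma P$. It is $\kappa$-Lipschitz on each piece. It jumps by at most $J$ across the boundary lines, which are at least $2w$ apart. Hence
\[
\ell(\gamma^\sigma)\le\big(\kappa+J/(2w)\big)\ell(\gamma)\quad\text{for all }\gamma\in\Gamma_1'.
\]
So no nontrivial embedding of $k$ preserves the translation lengths of $\Gamma_1'$, and its invariant trace field is all of $k$. Therefore $\Gamma_1'$ has arithmetic dimension $2$. By \eqref{eq:GK} it has stretch $1$.

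By Margulis's theorem \cite{Mar}, the commensurator of a non-arithmetic lattice is discrete. So the commensurator $\Delta$ of $\Gamma_1'$ is a lattice containing $H$, and its quotient has diameter $O(m)$. Groups that are commensurable up to conjugacy have conjugate commensurators. By \eqref{eq:Fm} and Lemma~\ref{lem:conj}, it remains to show that $t$ and $\Delta$ together determine $\Gamma_1$.

The surface $Z=(\Gamma_0\cap\Delta)\backslash\Hyp$ is not compact. Otherwise $\Delta$ would be commensurable with $\Gamma_*$. The discrete commensurator of $\Gamma_*$ would then contain $c$, $t$ and $\zeta t$, hence $\langle c,\zeta\rangle$, which is impossible.

Consider the immersion $H\backslash P\to Z$. It maps the boundary curves homeomorphically onto the closed geodesics $c_1,c_2$ of $Z$ given by $c$ and $t^{-1}ct$. These are lifts of one non-separating simple curve of $S_0$. So they are simple, they are equal or disjoint, and neither is null-homologous. The number of preimages of a point of $Z$ defines a nonzero, non-negative, compactly supported $2$-chain with boundary $\pm(c_1-c_2)$. As $Z$ is not compact, $c_1\ne c_2$, and the multiplicity jumps by one across each of the two curves.

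For $j\ge1$, the region of multiplicity at least $j$ is empty or is a compact subsurface. Its boundary consists of those $c_i$ across which the multiplicity jumps from $j-1$ to $j$. Neither curve bounds alone, so the multiplicity never exceeds one. Thus $H\backslash P$ embeds in $Z$ as the unique compact subsurface bounded by $c_1\cup c_2$. This subsurface depends only on $t$ and $\Delta$. It determines $P$ and $H$, and hence $\Gamma_1=\langle H,t\rangle$.
\end{proof}

\subsection{Growth in the arithmetic dimension and the stretch}
We use the family of trirectangle groups studied in \cite{SW} and \cite[Section~5]{BCDT}, but with parameters of large degree.

For $u>0$ put $v=4/u$. Let $\mathcal Q_u$ be the hyperbolic quadrilateral with angles $\frac\pi2,\frac\pi2,\frac\pi2,\frac\pi3$ in which the two sides not meeting the acute vertex have lengths $x,y$ given by $4\sinh^2x=u$ and $4\sinh^2y=v$. Let $\Gamma_u$ be the orientation-preserving subgroup of its reflection group. It has signature $(0;2,2,2,3)$ and coarea $\pi/3$. Twice the Gram matrix of $\mathcal Q_u$ is the singular matrix
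\[
\begin{pmatrix}
2&-\sqrt{u+4}&0&0\\
-\sqrt{u+4}&2&-1&0\\
0&-1&2&-\sqrt{v+4}\\
0&0&-\sqrt{v+4}&2
\end{pmatrix}.
\]
Traces of products of the reflections are integer polynomials in the cyclic products of this matrix. So for each $\gamma\in\Gamma_u$, the number $(\tr\,\gamma)^2$ is given by an integer polynomial in $u$ and $v$ that depends only on the word $\gamma$. The number $u+4$ occurs in this way. Hence the invariant trace field is $\Q(u)$.

Suppose that $w=u+v$ is an algebraic integer all of whose conjugates lie in $(-5,-4)\cup(4,\infty)$. Then $u$ and $v$ are totally real algebraic integers, and $\Gamma_u$ is semi-arithmetic. Let $\sigma$ be an embedding of $\Q(u)$. If $\sigma(w)\in(-5,-4)$, then $\sigma(u)$ and $\sigma(v)$ lie in $(-4,-1)$. The corresponding matrix is real and positive semidefinite, so this conjugate of $\Gamma_u$ is bounded. If $\sigma(w)>4$, the conjugate is $\Gamma_{\sigma(u)}$.

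Suppose moreover that $u\in[4,7]$ and $\sigma(w)>4$. Then $\mathcal Q_u$ is uniformly bi-Lipschitz to the unit square, with sides corresponding to sides. The diameter of $\mathcal Q_{\sigma(u)}$ is $\lesssim\log\sigma(w)$. Geodesic interpolation between two opposite sides maps the square to $\mathcal Q_{\sigma(u)}$, sides to sides. By convexity of the distance function, its Lipschitz constant is $\lesssim\log\sigma(w)$. Extending by reflections gives an equivariant map $\Hyp\to\Hyp$. Therefore
\begin{equation}\label{eq:trirect}
\delta(\Gamma_u)\lesssim\log\max_\sigma\sigma(w).
\end{equation}

We produce suitable numbers $w$ by perturbing Chebyshev polynomials, following the classical method of Robinson \cite{Rob}.

\begin{lemma}\label{lem:poly}
There is an absolute constant $c>0$ such that the following holds for all integers $m\ge1$ and all sufficiently large $b$, uniformly in $m$. There are at least $\exp(c(m\log b)^2)$ monic irreducible integer polynomials with one root in $(5,7)$, with $m$ roots in $[b,41b]$, and with all other roots in $(-5,-4)$.
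\end{lemma}

\begin{proof}
Define $j\geq1$ by $j+1=\lfloor m\log(b/4)/(2\log28)\rfloor$. Let $Q$ be the product of $w-6$ and the monic Chebyshev polynomial of degree $j$ for $[-5,-4]$. The second factor takes the values $\pm2\cdot4^{-j}$ alternately at $j+1$ points of this interval.

Let $T_i$ be the monic Chebyshev polynomial of degree $i$ for $[b,41b]$. On this interval $|T_i|\le2(10b)^i$, and $T_m$ takes the values $\pm2(10b)^m$ alternately at $m+1$ points. Put $V=T_m+\sum_{i<m}t_iT_i$. We choose $t_{m-1},\dots,t_0\in[0,2)$ successively so that the coefficients of $QV$ in degrees $j+m,\dots,j+1$ are even integers. At the $m+1$ points, $V$ alternates in sign and $|V|\ge(10b)^m$. So all roots of $V$ lie in $[b,41b]$, and $|V|\ge(b/2)^m$ on $[-5,7]$.

Consider the polynomials $QV+E$, where $E$ is real, has degree at most $j$, and has coefficients bounded by $b^{m/2}$. At least $(b^{m/2}/4)^{j+1}\geq\exp(c(m\log b)^2)$ of them are integral and Eisenstein at $2$.

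On $[-5,7]$ we have $|E|\le b^{m/2}7^{j+1}\le4^{-j}(b/2)^m$, by the choice of $j$. So $|E|<|QV|$ at the $j+1$ alternation points in $[-5,-4]$ and at $w=5$ and $w=7$. At the alternation points in $[b,41b]$ we have
\[
|E|\le2b^{m/2}w^j<\tfrac12(10b)^mw^{j+1}\le|QV|.
\]
The resulting sign changes locate all $j+1+m$ roots of $QV+E$ as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(b)]
Put $m=\lfloor r/2\rfloor-1$, so that $m\ge r/5$, and put $b=e^{L/C}$ for a large absolute constant $C$. For each polynomial of Lemma~\ref{lem:poly}, let $w$ be its root in $(5,7)$ and let $u\in(4,7)$ satisfy $u+4/u=w$. The group $\Gamma_u$ is semi-arithmetic of arithmetic dimension at most $2(m+1)\le r$. By \eqref{eq:trirect}, its stretch is at most $L$ once $L\ge L_0$.

Distinct polynomials give distinct values of $u$. The marked groups $\Gamma_u$ with $u\in[4,7]$ form a compact arc in Teichm\"uller space, on which the mapping class group acts properly discontinuously. So the number of values of $u$ giving any one conjugacy class is absolutely bounded. As $m\log b\gtrsim rL$, the theorem follows.
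\end{proof}

The same argument applies to a torsion-free subgroup of index $12$ in $\Gamma_u$, which is a surface group of genus two. In \cite{BCDT} the need to bound the arithmetic dimension is shown by triangle groups, whose torsion is unbounded. We see that for $L\ge L_0$ this bound is needed even among closed surfaces of genus two.

\end{document}
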